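\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}
\newcommand{\car}{\curvearrowright}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[An elementary proof of rigidity for product actions]
{An elementary proof of orbit equivalence rigidity for product actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_1,\dots,\Gamma_n$ be infinite property (T) groups. We show that if a free ergodic action of an icc group is stably orbit equivalent to a product of free ergodic probability measure preserving actions $\Gamma_i\car X_i$, then it is induced from a product of $n$ actions, the $i$-th of which is stably orbit equivalent to $\Gamma_i\car X_i$. Drimbe proved this for biexact, weakly amenable groups by von Neumann algebraic methods. Our proof is a short argument with cocycles. It starts from the definition of property (T) and needs neither biexactness nor weak amenability.
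\end{abstract}

\maketitle

\section{Introduction}

Orbit equivalence theory studies a probability measure preserving (pmp) action of a countable group through the partition of the space into orbits. Two actions are {\it orbit equivalent} (OE) when an isomorphism of probability spaces carries one partition onto the other. By the theorems of H. Dye \cite{Dy59} and of D. Ornstein and B. Weiss \cite{OW80}, the free ergodic pmp actions of infinite amenable groups form a single OE class. For many non-amenable groups, on the other hand, the orbits determine much of the group and of the action; see for instance \cite{Zi84,Fu99,MS02,Po05,Io08}.

D. Drimbe discovered that being a product action is one of the features that the orbits can determine. He proved this for products of actions of biexact, weakly amenable, property (T) groups \cite[Theorem A]{Dr19}. His proof takes place in the group measure space factor. It combines S. Popa's intertwining theory, the relative strong solidity theorem of Popa and S. Vaes \cite{PV12}, A. Ioana's ultrapower technique \cite{Io11}, and methods of I. Chifan, R. de Santiago and T. Sinclair \cite{CdSS15}. Later, C. Ding and Drimbe removed weak amenability by establishing a relative solidity theorem for biexact groups, again with von Neumann algebras \cite[Theorem D]{DD25}.

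Here we give an elementary, self-contained proof of Drimbe's theorem, which applies to all infinite property (T) groups. We use the conventions of \cite{Dr19} for the index and for induction.

\begin{definition}\label{D:soe}
Consider free ergodic pmp actions $\Lambda\car (Y,\nu)$ and $\Gamma\car (X,\mu)$.
\begin{itemize}
\item The action $\Lambda\car Y$ is {\it stably orbit equivalent} (SOE) to $\Gamma\car X$ {\it with index $t$} if there are non-null sets $A\subset X$, $B\subset Y$ with $t=\mu(A)/\nu(B)$, and an isomorphism $\theta:A\to B$ for the normalized measures, such that $\theta(A\cap\Gamma x)=B\cap\Lambda\theta(x)$ for almost every $x\in A$.
\item Let $\Lambda_0<\Lambda$ be a subgroup and $Y_0\subset Y$ a non-null $\Lambda_0$-invariant set. Then $\Lambda\car Y$ is {\it induced from} $\Lambda_0\car Y_0$ if $sY_0\cap Y_0$ is null whenever $s\in\Lambda\setminus\Lambda_0$.
\end{itemize}
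\end{definition}

\begin{main}\label{A}
For $1\le i\le n$, let $\Gamma_i\car (X_i,\mu_i)$ be a free ergodic pmp action of an infinite property (T) group, and write $\Gamma\car (X,\mu)$ for the product action $\Gamma_1\times\dots\times\Gamma_n\car X_1\times\dots\times X_n$. Suppose that a free ergodic pmp action $\Lambda\car (Y,\nu)$ of an icc group is SOE to $\Gamma\car X$ with index $t>0$.

Then $\Lambda\car Y$ is induced from an action $\Lambda_0\car Y_0$ of a finite index subgroup which is a direct product $\Lambda_0=\Lambda_1\times\dots\times\Lambda_n$ of infinite groups. Furthermore, there are free ergodic pmp actions $\Lambda_i\car (Y_i,\nu_i)$ and numbers $t_i>0$ with $t_1\cdots t_n=t/[\Lambda:\Lambda_0]$ such that:
\begin{enumerate}
\item $\Lambda_0\car Y_0$ is isomorphic to the product of the actions $\Lambda_i\car Y_i$;
\item for each $i$, the action $\Lambda_i\car Y_i$ is SOE to $\Gamma_i\car X_i$ with index $t_i$.
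\end{enumerate}
\end{main}

This is \cite[Theorem A]{Dr19} with biexactness and weak amenability deleted from the hypotheses. (That the $\Gamma_i$ are infinite is implicit there, and is forced by the conclusion.) Thus the factors may now be, for example, the groups $SL_m(\mathbb Z)$ with $m\ge 3$. Drimbe derives his theorem from a statement about isomorphisms of II$_1$ factors \cite[Theorem 4.1]{Dr19}, which we neither use nor reprove.

Property (T) cannot simply be deleted as well. The group of finitely supported even permutations of $\mathbb N$ is infinite and simple, so it is icc and has no finite index subgroup that splits as a non-trivial product. Yet it is amenable, so its free ergodic pmp actions are OE to product actions of $\mathbb Z\times\mathbb Z$.

\medskip
{\bf Comments on the proof of Theorem \ref{A}.}
We show that {\it every} cocycle of the product action with values in a countable group $\Lambda$ is cohomologous to a product of cocycles of the factors, with commuting ranges (Theorem \ref{T:split}). For the cocycle of a stable orbit equivalence, this gives Theorem \ref{A} by a computation with fundamental domains (Proposition \ref{P:actions}).

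Consider two factors $G\car X$ and $H\car Z$. Freezing $z\in Z$ gives a family of cocycles of $G\car X$. By property (T) of $G$, nearby members of this family are cohomologous, and the ergodicity of $H$ lets us make them all equal to one cocycle $a$. The $H$-direction then becomes a cocycle with values in the group $K$ of maps $X\to\Lambda$ that conjugate $a$ to itself. The key point is that $K$ is countable. Hence property (T) of $H$ moves this cocycle into a finitely generated subgroup $K_0<K$. All the maps in $K_0$ are constant on one common non-null subset of $X$, and the ergodicity of $G$ lets us make them constant on all of $X$.

The individual tools are known. That nearby cocycles of a property (T) group are cohomologous is the local rigidity principle of G. Hjorth, Popa and A. Furman; see \cite{Hj05}, \cite{Po05} and \cite[Theorem 4.2]{Fu06}. The reduction of a cocycle to a finitely generated subgroup goes back, to our knowledge, to R. Zimmer; see \cite[Proposition 2.4]{FM26} for a recent account. Both follow from Lemma \ref{L:T} below. Untwisting a cocycle on one subgroup and then exploiting a commuting subgroup is a familiar strategy in cocycle superrigidity \cite{MS02,Po05,FM07}, and the translation between stable orbit equivalences and cocycles is due to Furman \cite{Fu99}. Our contribution is the way these tools are combined in Theorem \ref{T:split}, and the resulting proof of Theorem \ref{A}. We include proofs of the tools we use.

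\section{Preliminaries}

\subsection{Terminology}\label{S:term}
Acting groups are countable, measure spaces are standard, and countable sets carry the counting measure. All sets and maps are measurable, and identities between them hold up to null sets. A group is {\it icc} if every element other than $e$ has an infinite conjugacy class.

Let $G\car (X,\mu)$ be a pmp action and $\Lambda$ a countable group. A {\it cocycle} is a map $c:G\times X\to\Lambda$ with $c(gg',x)=c(g,g'x)c(g',x)$. The cocycles {\it cohomologous} to $c$ are those of the form
$$
c^\phi(g,x)=\phi(gx)c(g,x)\phi(x)^{-1},\qquad\text{where }\phi:X\to\Lambda.
$$
A cocycle $c$ of a product action $\Gamma_1\times\dots\times\Gamma_n\car X_1\times\dots\times X_n$ is a {\it product cocycle} if there are pairwise commuting subgroups $\Lambda_1,\dots,\Lambda_n<\Lambda$ and cocycles $c_i:\Gamma_i\times X_i\to\Lambda_i$ such that
\begin{equation}\label{E:product}
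c\big((g_1,\dots,g_n),(x_1,\dots,x_n)\big)=c_1(g_1,x_1)\cdots c_n(g_n,x_n).
\end{equation}

Suppose that $G\car X$ is ergodic and $A\subset X$ is non-null. Enumerate $G$ starting with $e$, and let $g_x$ be the first element such that $g_xx\in A$. We call $x\mapsto g_x$ an {\it entry map} for $A$. Since $G$ is countable, an identity that holds almost everywhere on $A$ holds at $g_xx$ for almost every $x\in X$.

\subsection{Property (T) and equivariant maps}
A group $G$ has {\it property (T)} if there are a non-empty finite set $F\subset G$ and $\kappa>0$ such that $\max_{g\in F}\|\pi(g)\xi-\xi\|\ge\kappa\|\xi\|$ for every vector $\xi$ in every unitary representation $\pi$ without non-zero invariant vectors. This property passes to finite direct products \cite[Section 1.7]{BHV08}. We fix such a pair for $G$ and put $F_G=F$ and $\varepsilon_G=\kappa^2/8$.

The next lemma is all that we need from property (T). Its proof is the standard argument for local rigidity, as in \cite[Lemma 2.1]{Io08}.

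\begin{lemma}\label{L:T}
Let $G\car (W,m)$ be a pmp action, not necessarily ergodic, of a property (T) group. Let $w:G\times W\to L$ be a cocycle into a countable group $L$ which acts on a countable set $S$. Assume that some $s_0\in S$ satisfies
$$
m(\{x\in W\mid w(g,x)s_0\ne s_0\})<\varepsilon_G,\quad\text{for all }g\in F_G.
$$

Then there are a non-null $G$-invariant set $W_0\subset W$ and a map $f:W_0\to S$ such that $f(gx)=w(g,x)f(x)$ on $W_0$, for all $g\in G$.
\end{lemma}

{\it Proof.} The measure preserving action $g(x,s)=(gx,w(g,x)s)$ defines a unitary representation $\pi$ of $G$ on $L^2(W\times S)$. The vector $\xi=1_{W\times\{s_0\}}$ satisfies $\|\pi(g)\xi-\xi\|^2<2\varepsilon_G=\kappa^2/4$ for $g\in F_G$. Let $\eta$ be the orthogonal projection of $\xi$ onto the space of invariant vectors. Applying property (T) to $\xi-\eta$ in the orthogonal complement of that space gives $\|\xi-\eta\|<1/2$.

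Let $W_0$ be the set of $x$ for which exactly one $s\in S$ has $|\eta(x,s)|>1/2$, and call this element $f(x)$. Since $\eta$ is invariant, $W_0$ is invariant and $f(gx)=w(g,x)f(x)$. Finally, $W_0$ contains every $x$ with $\sum_{s}|\xi(x,s)-\eta(x,s)|^2<1/4$. These $x$ form a non-null set, because the integral of this sum is $\|\xi-\eta\|^2<1/4$.
\hfill$\blacksquare$

\subsection{Stable orbit equivalence and cocycles}
Given a pmp action $\Gamma\car (X,\mu)$ and a cocycle $c:\Gamma\times X\to\Lambda$, let $\Omega_c$ be the space $X\times\Lambda$ with the product measure $m$ and the commuting measure preserving actions
$$
g(x,\lambda)=(gx,c(g,x)\lambda),\qquad s(x,\lambda)=(x,\lambda s^{-1})\qquad (g\in\Gamma,\ s\in\Lambda).
$$
The map $(x,\lambda)\mapsto (x,\phi(x)\lambda)$ is an isomorphism of $\Gamma\times\Lambda$-spaces from $\Omega_c$ to $\Omega_{c^\phi}$. So $\Omega_c$ depends only on the cohomology class of $c$.

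A {\it fundamental domain} for $\Gamma$ is a set $D$ with $\sum_{g\in\Gamma}1_{gD}=1$. If $D'$ is another one and $U$ is $\Gamma$-invariant, then
$$
m(U\cap D)=\sum_{g\in\Gamma} m(U\cap D\cap gD')=\sum_{g\in\Gamma} m(U\cap g^{-1}D\cap D')=m(U\cap D').
$$
We say that $c$ has {\it covolume} $t\in(0,\infty)$ if $\Gamma\car\Omega_c$ has a fundamental domain $D$ of measure $t$. In that case we identify $\Omega_c/\Gamma$ with the probability space $(D,t^{-1}m)$. This gives a pmp action $\Lambda\car\Omega_c/\Gamma$, which does not depend on $D$.

The following is a form of Furman's correspondence \cite[Section 3]{Fu99}. We prove it in order to keep track of the index.

\begin{lemma}\label{L:soe}
For free ergodic pmp actions $\Gamma\car (X,\mu)$ and $\Lambda\car (Y,\nu)$, the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda\car Y$ is SOE to $\Gamma\car X$ with index $t$.
\item $\Lambda\car Y$ is isomorphic to $\Lambda\car\Omega_c/\Gamma$ for some cocycle $c:\Gamma\times X\to\Lambda$ of covolume $t$.
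\end{enumerate}
\end{lemma}

{\it Proof.} (1)$\Rightarrow$(2). Take $\theta:A\to B$ as in Definition \ref{D:soe}, and entry maps $x\mapsto g_x\in\Gamma$ for $A$ and $y\mapsto\lambda_y\in\Lambda$ for $B$. The map $p(x)=\theta(g_xx)$ extends $\theta$ to $X$, and $p(x')\in\Lambda p(x)$ if and only if $x'\in\Gamma x$. As $\Lambda$ acts freely, the formula $p(gx)=c(g,x)p(x)$ defines a cocycle.

The map $q:\Omega_c\to Y$ given by $q(x,\lambda)=\lambda^{-1}p(x)$ is $\Lambda$-equivariant and $\Gamma$-invariant. Its fibers are single $\Gamma$-orbits: if $q(x',\lambda')=q(x,\lambda)$, then $x'=gx$ for some $g\in\Gamma$, and freeness gives $\lambda'=c(g,x)\lambda$. The map $\sigma(y)=(\theta^{-1}(\lambda_yy),\lambda_y)$ is a section of $q$, and it multiplies measures by $t$ on each set where $\lambda_y$ is constant. Since $\Gamma$ acts freely, $\sigma(Y)$ is a fundamental domain of measure $t$, and $q$ induces the required isomorphism.

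(2)$\Rightarrow$(1). Identify $Y$ with $\Omega_c/\Gamma$ and let $D$ be a fundamental domain. After translating $D$ by an element of $\Gamma$, we may assume that $A=\{x\in X\mid (x,e)\in D\}$ is non-null. The map $\theta(x)=\Gamma(x,e)$ from $A$ to $Y$ is injective and divides measures by $t$. Moreover, $\theta(x')\in\Lambda\theta(x)$ if and only if $(x',e)$ lies in $(\Gamma\times\Lambda)(x,e)=\Gamma x\times\Lambda$, that is, if and only if $x'\in\Gamma x$.
\hfill$\blacksquare$

\section{From product cocycles to product actions}

In this section we check that a product cocycle of finite covolume produces all the data in Theorem \ref{A}. Property (T) plays no role here.

\begin{proposition}\label{P:actions}
Let $\Gamma\car X$ be the product of free ergodic pmp actions $\Gamma_i\car X_i$, $1\le i\le n$, of infinite groups. Let $\Lambda\car (Y,\nu)$ be a free ergodic pmp action of an icc group. Assume that it is isomorphic to $\Lambda\car\Omega_c/\Gamma$ for a product cocycle $c$ of covolume $t$.

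Then the conclusion of Theorem \ref{A} holds.
\end{proposition}

{\it Proof.} Identify $Y$ with $\Omega_c/\Gamma$, take $\Lambda_i$ and $c_i$ as in \eqref{E:product}, and put $\Lambda_0=\Lambda_1\cdots\Lambda_n$. The set $\Omega_0=X\times\Lambda_0$ is invariant under $\Gamma\times\Lambda_0$, and its translates $s\Omega_0$, for $s\Lambda_0\in\Lambda/\Lambda_0$, partition $\Omega_c$. Hence the corresponding translates of $Y_0=\Omega_0/\Gamma$ partition $Y$ into sets of equal measure. It follows that $[\Lambda:\Lambda_0]=\nu(Y_0)^{-1}<\infty$ and that $\Lambda\car Y$ is induced from $\Lambda_0\car Y_0$. It also follows that $\Gamma\car\Omega_0$ has a fundamental domain $D_0$ of measure $t\,\nu(Y_0)=t/[\Lambda:\Lambda_0]$.

Since $\Lambda$ is icc, its finite index subgroup $\Lambda_0$ has trivial center. The intersection of $\Lambda_i$ with $\prod_{j\ne i}\Lambda_j$ is central in $\Lambda_0$, hence trivial. Thus $\Lambda_0=\Lambda_1\times\dots\times\Lambda_n$, and \eqref{E:product} gives an identification of measure spaces
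\begin{equation}\label{E:omega}
\Omega_0=\Omega_{c_1}\times\dots\times\Omega_{c_n},\qquad\text{where }\Omega_{c_i}=X_i\times\Lambda_i,
\end{equation}
under which $\Gamma_i\times\Lambda_i$ acts on the $i$-th coordinate only.

The union of the translates of $D_0$ under $\prod_{j\neq i}\Gamma_j$ is a fundamental domain for $\Gamma_i\car\Omega_0$. By Fubini's theorem, almost every slice of this set in the $i$-th direction is a fundamental domain for $\Gamma_i\car\Omega_{c_i}$. Choose such a slice $D_i$, and let $t_i\in(0,\infty]$ be its measure. Then $D_1\times\dots\times D_n$ is another fundamental domain for $\Gamma\car\Omega_0$, so
$$
t_1\cdots t_n=t/[\Lambda:\Lambda_0].
$$
In particular, each $t_i$ is finite and is the covolume of $c_i$. Computing the total measure of $\Omega_{c_i}$ in two ways, we get $|\Lambda_i|=t_i|\Gamma_i|=\infty$.

Put $Y_i=\Omega_{c_i}/\Gamma_i$. Taking the quotient of \eqref{E:omega} by $\Gamma$ identifies $\Lambda_0\car Y_0$ with the product of the actions $\Lambda_i\car Y_i$. The action $\Lambda_0\car Y_0$ is free and ergodic, because $\Lambda\car Y$ is induced from it and has these properties. Hence each $\Lambda_i\car Y_i$ is free and ergodic. By Lemma \ref{L:soe}, it is SOE to $\Gamma_i\car X_i$ with index $t_i$.
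\hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}

It remains to prove the following cocycle version of Theorem \ref{A}.

\begin{theorem}\label{T:split}
Let $\Gamma_i\car (X_i,\mu_i)$, $1\le i\le n$, be ergodic pmp actions of property (T) groups, and let $\Lambda$ be any countable group.

Then every $\Lambda$-valued cocycle of the product action $\Gamma_1\times\dots\times\Gamma_n\car X_1\times\dots\times X_n$ is cohomologous to a product cocycle.
\end{theorem}

{\it Proof.} There is nothing to prove for $n=1$. We first treat $n=2$, and denote the two actions by $G\car (X,\mu)$ and $H\car (Z,\zeta)$. Let $c$ be a cocycle of $G\times H\car X\times Z$. The letters $g$ and $h$ stand for elements of $G$ and $H$, viewed as subgroups of $G\times H$. Since $gh=hg$, we have
\begin{equation}\label{E:square}
c(h,gx,z)\,c(g,x,z)=c(g,x,hz)\,c(h,x,z).
\end{equation}

Let $\mathcal M$ be the group of maps $X\to\Lambda$ modulo null sets, under pointwise multiplication, with the metric $d(u,v)=\mu(\{x\mid u(x)\ne v(x)\})$. This metric space is separable, as one sees by sending a map to the indicator function of its graph in $L^2(X\times\Lambda)$. For $u\in\mathcal M$ and $\gamma\in G\times H$, the function $z\mapsto d(u,c(\gamma,\cdot,z))$ is measurable by Fubini's theorem.

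We will replace $c$ three times by a cohomologous cocycle, once in each of the following claims.

\medskip
{\bf Claim 1.} We may assume that $c(g,x,z)=a(g,x)$ for a cocycle $a:G\times X\to\Lambda$.

\smallskip
{\it Proof of Claim 1.} Cover $\mathcal M$ by countably many open balls of radius $\varepsilon_G/2$. As $F_G$ is finite, there is a non-null set $Z_0\subset Z$ on which each of the maps $z\mapsto c(g,\cdot,z)$, $g\in F_G$, stays in a single ball. For almost every $z$, the map $(g,x)\mapsto c(g,x,z)$ is a cocycle of $G\car X$. Pick such a point $z_0\in Z_0$ and put $a(g,x)=c(g,x,z_0)$. Then
$$
d\big(a(g,\cdot),c(g,\cdot,z)\big)<\varepsilon_G,\quad\text{for all }g\in F_G\text{ and }z\in Z_0.
$$

Let $L=\Lambda\times\Lambda$ act on $S=\Lambda$ by $(\lambda,\lambda')s=\lambda s\lambda'^{-1}$, and let $s_0=e$. By the last inequality, Lemma \ref{L:T} applies to $G\car X\times Z_0$, with the normalized measure, and to the cocycle $w(g,x,z)=(a(g,x),c(g,x,z))$. Since $G\car X$ is ergodic, the invariant set given by the lemma has the form $X\times Z_1$ with $Z_1\subset Z_0$ non-null. So there is a map $f:X\times Z_1\to\Lambda$ such that
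\begin{equation}\label{E:f}
f(gx,z)\,c(g,x,z)=a(g,x)\,f(x,z)\quad\text{on }X\times Z_1,\text{ for all }g\in G.
\end{equation}

Take an entry map $z\mapsto h_z\in H$ for $Z_1$, and define $\phi(x,z)=f(x,h_zz)\,c(h_z,x,z)$ on $X\times Z$. Using \eqref{E:square} and then \eqref{E:f}, we obtain
$$
\phi(gx,z)\,c(g,x,z)=f(gx,h_zz)\,c(g,x,h_zz)\,c(h_z,x,z)=a(g,x)\,\phi(x,z).
$$
Thus $c^\phi(g,x,z)=a(g,x)$.
\hfill$\square$

\medskip
Consider the subgroup
$$
K=\{k\in\mathcal M\mid k(gx)=a(g,x)\,k(x)\,a(g,x)^{-1}\text{ for all }g\in G\}.
$$
The set on which two elements of $K$ agree is $G$-invariant. By ergodicity, distinct elements of $K$ are therefore at distance $1$. Since $\mathcal M$ is separable, $K$ is countable. We fix a representative $X\to\Lambda$ for each of its elements.

\medskip
{\bf Claim 2.} We may assume in addition that $c(h,x,z)=\beta(h,z)(x)$, where $\beta:H\times Z\to K_0$ is a cocycle into a finitely generated subgroup $K_0<K$.

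\smallskip
{\it Proof of Claim 2.} By Claim 1, identity \eqref{E:square} now says that $\beta(h,z):=c(h,\cdot,z)$ belongs to $K$ for all $h$ and almost every $z$. So $\beta:H\times Z\to K$ is a cocycle into a countable group. Choose a finite set $E\subset K$ such that
$$
\zeta(\{z\in Z\mid\beta(h,z)\notin E\})<\varepsilon_H,\quad\text{for all }h\in F_H,
$$
and let $K_0$ be the group generated by $E$.

Apply Lemma \ref{L:T} to $H\car Z$ and $w=\beta$, with $L=K$, $S=K/K_0$ and $s_0=K_0$. Since $H\car Z$ is ergodic, we get a map $f:Z\to K/K_0$ with $f(hz)=\beta(h,z)f(z)$. Write $f(z)=\psi(z)^{-1}K_0$ with $\psi:Z\to K$. Then $\beta^\psi(h,z)=\psi(hz)\beta(h,z)\psi(z)^{-1}$ lies in $K_0$.

Put $\phi(x,z)=\psi(z)(x)$. Then $c^\phi(h,x,z)=\beta^\psi(h,z)(x)$. Since $\psi(z)\in K$, we still have $c^\phi(g,x,z)=a(g,x)$. We replace $c$ by $c^\phi$ and $\beta$ by $\beta^\psi$.
\hfill$\square$

\medskip
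{\bf Claim 3.} The cocycle $c$ is cohomologous to a product cocycle.

\smallskip
{\it Proof of Claim 3.} Since $\Lambda$ is countable, the finitely many generators of $K_0$ are all constant on some non-null set $A\subset X$. Hence every $k\in K_0$ takes a constant value $\rho(k)$ on $A$, and $\rho:K_0\to\Lambda$ is a homomorphism. Take an entry map $x\mapsto g_x\in G$ for $A$ and put $\phi(x)=a(g_x,x)$. By the definition of $K$,
$$
\phi(x)\,k(x)\,\phi(x)^{-1}=k(g_xx)=\rho(k)\quad\text{on }X,\text{ for all }k\in K_0.
$$
View $\phi$ as a function on $X\times Z$, and set $c_1=a^\phi$ and $c_2=\rho\circ\beta$. Then
$$
c^\phi(g,x,z)=c_1(g,x)\quad\text{and}\quad c^\phi(h,x,z)=c_2(h,z).
$$
The cocycle identity for $c^\phi$, applied to $gh=hg$, gives
$$
c^\phi(gh,x,z)=c_1(g,x)\,c_2(h,z)=c_2(h,z)\,c_1(g,x).
$$
Let $\Lambda_1$ be the group generated by the values that the maps $c_1(g,\cdot)$, $g\in G$, take on non-null sets. Define $\Lambda_2$ from $c_2$ in the same way. Then $c_i$ takes its values in $\Lambda_i$ almost everywhere. A product of non-null subsets of $X$ and $Z$ is non-null, so the last identity shows that $\Lambda_1$ and $\Lambda_2$ commute.
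\hfill$\square$

\medskip
For $n>2$ we argue by induction. Apply the case of two factors to $\Gamma_1\car X_1$ and to the ergodic action of the property (T) group $H=\Gamma_2\times\dots\times\Gamma_n$ on $Z=X_2\times\dots\times X_n$. We may then assume that $c(gh,x,z)=c_1(g,x)\,c'(h,z)$, where $c_1$ and $c'$ are cocycles into commuting subgroups $\Lambda_1$ and $\Lambda'$. The induction hypothesis, with target $\Lambda'$, gives $\phi:Z\to\Lambda'$ such that $(c')^\phi$ is a product cocycle into $\Lambda'$. The values of $\phi$ commute with $\Lambda_1$, so $c^\phi(gh,x,z)=c_1(g,x)\,(c')^\phi(h,z)$ is a product cocycle.
\hfill$\blacksquare$

\medskip
{\it Proof of Theorem \ref{A}.} By Lemma \ref{L:soe}, the action $\Lambda\car Y$ is isomorphic to $\Lambda\car\Omega_c/\Gamma$ for a cocycle $c:\Gamma\times X\to\Lambda$ of covolume $t$. Since $\Omega_c$ depends only on the cohomology class of $c$, Theorem \ref{T:split} allows us to take $c$ to be a product cocycle. Proposition \ref{P:actions} completes the proof.
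\hfill$\blacksquare$

\end{document}
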